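\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Fast and Slow Recolouring:\\ The Petford--Welsh Algorithm on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyse the colouring algorithm of Petford and Welsh (1989), which repeatedly picks a vertex that has a conflict and redraws its colour. In experiments on random $k$-colourable graphs, the algorithm is fast except in a critical range of densities. Our first theorem establishes the fast behaviour. For every fixed $k\ge3$, if the edge probability $p$ is bounded away from one and $np$ is at least polylogarithmic, the algorithm finds the hidden colouring in $n\ln(np)+O(n)$ steps, in probability. Our second theorem locates the onset of the slow behaviour for large $k$. With the original parameters, it occurs at $np/k\approx4.70$. Below this value, almost all conflicts disappear in linear time. Above it, a positive fraction of the vertices remain in conflict for exponentially long.
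\end{abstract}

\section{Introduction}

\subsection{Overview}
We study one of the oldest randomised heuristics for graph colouring. Colour the vertices at random with $k$ colours. While some vertex shares its colour with a neighbour, choose such a vertex uniformly and redraw its colour, giving weight $4^{-h}$ to a colour held by $h$ of its neighbours. Petford and Welsh (1989) proposed this rule for $k=3$, and \v Zerovnik (1994) extended it to all $k$. Does it colour a typical $k$-colourable graph? How long does it take? At what density does it break down?

These questions have so far been studied by simulation. Petford and Welsh reported roughly linear running times on random $3$-colourable graphs, except in a critical region where the algorithm became extremely slow. They had no theoretical explanation. \v Zerovnik conjectured that the critical region lies at $np/k\approx8/3$. Gabrov\v sek and \v Zerovnik (2023), working with a parallel variant and small $k$, obtained the better fit $np/(k-1.5)\approx4.3$ and asked what lies behind such a formula.

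Theorem~\ref{thm:fast} proves that the algorithm succeeds once the average degree is polylogarithmic, and determines its running time up to a linear term. The running time is $n\ln(np)$, so for fixed $p$ it is slightly more than linear. The main difficulty is the start. The initial colouring has a correlation of order only $n^{-1/2}$ with the hidden one. We must show that this signal is amplified, although it is far smaller than the errors of the usual mean-field approximation.

Theorem~\ref{thm:slow} proves that, for large $k$, there is a sharp transition at a constant value of $np/k$. The constant is $4\lambda_*$, where $\lambda_*$ is the positive root of $\lambda^2=2(1-e^{-\lambda})$. It is the density at which one recolouring causes, on average, one further recolouring. Together, the theorems show that for large $k$ adding edges can reduce the running time from exponential to almost linear. We do not locate the critical region for $k=3$; Section~\ref{sec:disc} lists what remains open.

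\subsection{Related Literature}
To our knowledge, neither the fast nor the slow behaviour has been proved before. Algorithms designed for random $k$-colourable graphs are well understood: see Turner (1988) for dense graphs and Alon and Kahale (1997) for large constant degree. Less is known about generic local dynamics. Jerrum and Sorkin (1998) analyse the Metropolis algorithm for planted bisection. Liu et al.\ (2024) obtain weak recovery with Glauber-type dynamics in the two-community block model, and Avrachenkov and Goldsztajn (2025) treat a semi-supervised version. For planted colourings, Angelini and Ricci-Tersenghi (2022) study simulated annealing by the methods of statistical physics. The closest lower bound that we know concerns Walksat on random formulas (Coja-Oghlan, Haqshenas, and Hetterich, 2017).

Our proofs use several known ideas. The identity~\eqref{eq:cavity} is a form of the dynamic cavity method (Kanoria and Montanari, 2011), and we combine it with a leave-one-out argument in the style of Chatterjee (2007). Our limiting differential equation is a learning dynamic in a load-balancing game. Kleinberg, Piliouras, and Tardos (2009) show that multiplicative weights select pure equilibria in such games. We adapt the convergence proof of Losert and Akin (1983), and we use a monotone quadratic form, as in Lewowicz (1980). The exponential bound comes from a drift away from the absorbing states. Ackermann et al.\ (2011) and Rudov (2024) use this scheme for matching dynamics, and we apply it in the form due to Hajek (1982). Our potential is the independent-set bound of Caro (1979) and Wei (1981).

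\section{The Model}

\subsection{Basic Definitions}
The random graph $G(n,k,p)$ has a vertex set $V$ of size $n$. Each vertex $v$ receives an independent uniform \emph{label} $\tau(v)\in[k]$, and vertices with different labels are joined independently with probability $p$. We write $V_a=\tau^{-1}(a)$ and $d=np$. An event holds \emph{with high probability} (whp) if its probability, over the graph and the algorithm, tends to one as $n\to\infty$.

A \emph{colouring} is any map $\sigma:V\to[k]$. The \emph{field} of $v$ is the vector $h(v)$, where $h_i(v)$ counts the neighbours of $v$ with colour $i$. The vertex is \emph{bad} if $h_{\sigma(v)}(v)\ge1$ and \emph{good} otherwise. We write $e_i$ for the $i$th unit vector.

\subsection{Recolouring Process}
Fix $\theta>1$; Petford and Welsh take $\theta=4$. To \emph{recolour} $v$ is to give it colour $i$ with probability $w_i(h(v))$, where
\[
w_i(h)=\frac{\theta^{-h_i}}{\sum_j\theta^{-h_j}}.
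\]
The algorithm starts from a uniform colouring $\sigma_0$ and repeatedly recolours a uniformly chosen bad vertex. Let $T$ be the number of recolourings until no vertex is bad.

We use two auxiliary chains. Let $v_1,v_2,\dots$ be independent uniform vertices, and say that $v_s$ is \emph{visited} at step $s$. The \emph{lazy chain} recolours $v_s$ if it is bad and is otherwise idle. Deleting its idle steps gives the algorithm. The \emph{Glauber chain} always recolours $v_s$.

A vertex with an unvisited neighbour of every colour is bad. Given $\tau(v)$, each other vertex independently is adjacent to $v$ and has a prescribed initial colour with probability $p(k-1)/k^2$. The indicators of being unvisited are negatively associated (Dubhashi and Ranjan, 1998). Hence, for $s\le n\ln n$ and some $c=c(k)>0$,
\begin{equation}\label{eq:idle}
\Pr(\text{step $s$ is idle})\le k\Big(1-\tfrac{p(k-1)}{k^2}\big(1-\tfrac1n\big)^s\Big)^{n-1}\le k\exp(-cd\,e^{-s/n}).
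\end{equation}

\section{Fast Colouring}\label{sec:fast}

\begin{theorem}\label{thm:fast}
There is an absolute constant $C_0$ with the following property. Fix $k\ge3$, $\theta>1$, and $\bar p<1$, and suppose that $(\ln n)^{C_0}/n\le p\le\bar p$. For every sequence $\omega_n\to\infty$, whp the algorithm run on $G(n,k,p)$ satisfies
\[
|T-n\ln(np)|\le\omega_n n,
\]
and its output equals $\tau$ up to a permutation of the colours.
\end{theorem}

\subsection{The Limiting Flow}
Let $Y_{a,i}$ count the vertices with label $a$ and colour $i$. For a $k\times k$ matrix $x$ with rows $x_a$, put $(Jx)_a=\sum_{b\ne a}x_b$. Early in the process, the field of a vertex with label $a$ is roughly Gaussian, with mean $p(JY)_a$ and coordinate variance
\[
\varsigma^2=d(1-p)(k-1)/k^2 .
\]
The vertex almost always takes the colour with the smallest field.

Accordingly, let $\zeta_1,\dots,\zeta_k$ be independent standard Gaussians, and for $z\in\mathbb R^k$ put
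\[
\Psi(z)=\E\max_i(z_i+\zeta_i),\qquad P=\nabla\Psi,\qquad H=\nabla^2\Psi .
\]
Thus $P_i(z)$ is the probability that $i$ attains the maximum. We apply $P$ and $H$ to matrices row by row. On the space $\mathcal X$ of matrices with zero row sums, consider the flow
\begin{equation}\label{eq:flow}
\dot x=F(x),\qquad F(x)=-J\big(P(x)-\tfrac1k\big).
\end{equation}
Here $x$ represents $-pJY/\varsigma$ with its rows centred. One step of the chain corresponds to time $\gamma=p/(k\varsigma)$, which is of order $\sqrt d/n$.

Write $\mathcal X=\mathcal X^+\oplus\mathcal X^-$ and $x=x^++x^-$, where $x^+$ has zero column sums and $x^-$ has equal rows. The map $J$ equals $-1$ on $\mathcal X^+$ and $k-1$ on $\mathcal X^-$. Let $\mathcal K_B$ be the set of $x$ for which some permutation $\pi$ satisfies $x_{a,\pi(a)}-x_{a,i}>B$ for all $a$ and all $i\ne\pi(a)$. A point is \emph{sorting} if its trajectory meets $\mathcal K_B$ for every $B$.

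\subsection{Sketch of the Proof}
Appendix~A shows that almost every point is sorting. The same holds on the unstable manifold of the origin, along which the chain escapes when $p\to0$.

Appendix~B shows that the chain follows the flow. The signal $x^+$ starts at size $\sqrt p$, so we need errors that are small relative to $x^+$ itself. The escape takes $o(n)$ steps, and most of these are first visits, which we can compute. Two effects could cancel the signal: repeated visits, and the influence that a vertex has had on its own neighbours. We bound the dependence of both effects on the labels by the same quantities in a graph with one vertex deleted. The resulting recursion contracts.

Once the chain is in $\mathcal K_B$ with $B$ large, expansion of the graph drives it to the hidden colouring. Nearly all vertices stay bad until about $n/d$ wrongly coloured vertices remain, which takes $n\ln d$ steps. Correcting the rest takes $O(n)$ steps.

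\section{Exponential Slowdown}

Let $\lambda_*=1.176\ldots$ be the positive root of $\lambda^2=2(1-e^{-\lambda})$.

\begin{theorem}\label{thm:slow}
Fix $\theta>1$ and $\alpha>0$, and run the algorithm on $G(n,k,p)$ with $np/k=\alpha$.
\begin{enumerate}
\item[(i)] If $\alpha<\theta\lambda_*$, there is $C$ such that, for every $\varepsilon>0$ and every sufficiently large fixed $k$, whp the algorithm reaches a colouring with at most $\varepsilon n$ bad vertices within $Cn$ recolourings.
\item[(ii)] If $\alpha>\theta\lambda_*$, there is $\varepsilon>0$ such that, for every sufficiently large fixed $k$ and some $c=c(k)>0$, whp at least $\varepsilon n$ vertices are bad throughout the first $e^{cn}$ recolourings. In particular, $T\ge e^{cn}$.
\end{enumerate}
\end{theorem}

The proof applies equally to $G(n,p)$, which a list-colouring algorithm colours up to average degree about $k\ln k$ (Achlioptas and Molloy, 1997). For large $k$, therefore, the slowdown begins far below the colourability threshold.

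\subsection{Sketch of the Proof}
If the colours are balanced, a recoloured vertex acquires a Poisson number $j$ of conflicts, with mean $\lambda=\alpha/\theta$. When bad vertices are rare, these conflicts form an isolated star. Each leaf is recoloured if it is visited before the centre, and the centre is recoloured unless it is visited last. The mean number of further recolourings is therefore $m(j)=j/2+j/(j+1)$. Its Poisson average is
\[
\bar m(\lambda)=1+\frac\lambda2-\frac{1-e^{-\lambda}}\lambda .
\]
This function is increasing and concave, and $\bar m(\lambda_*)=1$.

Appendix~C turns this count into a drift estimate. For part~(ii), we show that most colour classes cannot hold enough good vertices for the colouring to become proper. A second potential prevents the few exceptional classes from growing into very large independent sets.

\section{Discussion}\label{sec:disc}
Several cases remain open. We do not treat degrees that grow more slowly than $(\ln n)^{C_0}$, and we have not optimised $C_0$. Theorem~\ref{thm:slow} needs $k$ large, so it neither locates the critical region for $k=3$ nor says where that region ends. Its first part yields almost proper colourings; we expect, but do not prove, that the algorithm then terminates in linear time. Finally, the experiments use classes of exactly equal size, whereas our cavity argument uses independent labels.

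\section*{Appendix A. The Limiting Flow}

The map $F$ and its derivatives are bounded. For $i\ne j$ put $\kappa_{ij}(z)=-\partial_jP_i(z)>0$. Since $H(z)$ has zero row sums,
$\ip g{H(z)g}=\sum_{i<j}\kappa_{ij}(z)(g_i-g_j)^2$.

\begin{lemma}\label{lem:weights}
If $P_j(z)\ge\delta$, then $\kappa_{ij}(z)\ge c(\delta,k)P_i(z)$ for all $i\ne j$, where $c(\delta,k)>0$.
\end{lemma}

\begin{proof}
Normalise $z_j=0$, so that all $z_l\le C=C(\delta)$. Let $\varphi$ and $\Phi$ be the Gaussian density and distribution function, and put $f(t)=\varphi(t-z_i)\prod_{l\ne i}\Phi(t-z_l)$. Then $P_i=\int f$ and $\kappa_{ij}=\int f\varphi/\Phi$. On $[C,\infty)$ the product lies in $[2^{-k},1]$, and at least half of the mass of $\varphi(\cdot-z_i)$ on this half-line lies in $[C,C+1]$. Hence $(-\infty,C+1]$ carries at least $2^{-k-1}$ of the mass of $f$. On that set $\varphi/\Phi$ is bounded below.
\end{proof}

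\begin{lemma}\label{lem:conv}
Along every trajectory, $y(t)=P(x(t))$ converges to a limit $y^*$. Either $x(0)$ is sorting, or two distinct rows of $y^*$ have intersecting supports, each of size at least two.
\end{lemma}

\begin{proof}
Put $g=Jy$ and $\mathcal E(y)=\frac12\ip y{Jy}$. Then
\[
\dot{\mathcal E}=-\sum_a\sum_{i<j}\kappa_{ij}(x_a)(g_{a,i}-g_{a,j})^2\le0 .
\]
Let $y^*$ be a limit point and $g^*=Jy^*$. Then $\mathcal E(y(t))$ decreases to $\mathcal E(y^*)$. Since $y$ has bounded speed, Lemma~\ref{lem:weights} forces $g^*_a$ to take a single value $c_a$ on the support of $y_a^*$.

Let $f_a(z)=\Psi(z)-\ip{y_a^*}z\ge0$ and $D=\sum_a(f_a(x_a)-\inf f_a)$. Along any sequence of times, $D\to0$ if and only if $y\to y^*$. In one direction, $\nabla f_a$ is Lipschitz, so $|y-y^*|^2\le CD$. In the other, translate $x_a$ so that its maximum is zero. For any fixed $z$, convexity gives $f_a(x_a)-f_a(z)\le\ip{y_a-y_a^*}{x_a-z}$. The coordinates of $x_a$ in the support of $y_a^*$ stay bounded, and the others satisfy $y_{a,i}x_{a,i}\le0$. So the right side has limit superior at most zero.

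Next,
\[
\dot D=-\ip{y-y^*}{Jy}=-2\big(\mathcal E(y)-\mathcal E(y^*)\big)+\sum_{a,i}y_{a,i}(g^*_{a,i}-c_a).
\]
If $g^*_{a,i}\ne c_a$, apply Lemma~\ref{lem:weights} with $j$ in the support of $y_a^*$. It gives $y_{a,i}\le-C\dot{\mathcal E}$ when $y$ is near $y^*$. Thus, for a large constant $C$, the nonnegative quantity $D+C(\mathcal E(y)-\mathcal E(y^*))$ does not increase while $y$ is near $y^*$. It takes arbitrarily small values, and a small value keeps $y$ near $y^*$. Hence it tends to zero, and $y\to y^*$.

We have $g^*_{a,i}\ge c_a$ for every $i$, since otherwise $x_{a,i}-x_{a,j}\to\infty$ for $j$ in the support of $y_a^*$. If $y^*$ is the matrix of a permutation $\pi$, then $\dot x_{a,\pi(a)}-\dot x_{a,i}\to1$ for $i\ne\pi(a)$, so $x(0)$ is sorting.

Suppose instead that $y^*$ is not a permutation matrix. Call a row \emph{pure} if its support is a singleton, and suppose that the other rows have disjoint supports. Some colour is used by no pure row, and its column sum is less than one. Hence $c_a<1$ for all $a$, so no row uses the colour of another, pure, row. All $k$ supports are then disjoint, and $y^*$ is a permutation matrix. This is a contradiction.
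\end{proof}

Define $Q(x)=-\ip x{J^{-1}x}=|x^+|^2-|x^-|^2/(k-1)$. By the convexity of $\Psi$, any two trajectories satisfy
\begin{equation}\label{eq:Q}
\tfrac{d}{dt}Q(x-x')=2\ip{x-x'}{P(x)-P(x')}\ge0 .
\end{equation}

\begin{lemma}\label{lem:generic}
Let $\Gamma$ be a Lipschitz map from a ball of $\mathcal X^+$ to $\mathcal X$ with $Q(\Gamma(\xi)-\Gamma(\xi'))\ge\frac12|\xi-\xi'|^2$. Then $\Gamma(\xi)$ is sorting for almost every $\xi$.
\end{lemma}

\begin{proof}
Let $x_\xi(t)$ be the trajectory from $\Gamma(\xi)$. By~\eqref{eq:Q}, the Lipschitz map $\xi\mapsto x_\xi^+(t)$ is injective. Its image has diameter $O(1+t)$, so the integral of its absolute Jacobian grows at most polynomially. By Fatou's lemma, it suffices to show that the Jacobian grows exponentially whenever $\Gamma$ is differentiable at $\xi$ and $\Gamma(\xi)$ is not sorting.

Let $D_t$ be the derivative of $x_\xi(t)$ in $\xi$, and let $G_t$ be the matrix of the form $Q(D_t\,\cdot)$. Then $G_0$ is positive definite and $\dot G_t=2D_t^{\top}HD_t$ is positive semidefinite. The squared Jacobian is at least $\det G_t$, and
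\[
\tfrac d{dt}\ln\det G_t=\operatorname{tr}(G_t^{-1}\dot G_t)\ge\frac{2\ip u{Hu}}{Q(u)}\qquad\text{for every nonzero }u\in\operatorname{Im}D_t .
\]

By Lemma~\ref{lem:conv}, there are rows $a\ne b$ whose limiting supports contain $\{i,j\}$ and $\{i,l\}$ respectively, with $j,l\ne i$. Let $z_a=e_i-e_j$ and $z_b=e_l-e_i$, and let the other rows of $z$ vanish. For large $t$, Lemma~\ref{lem:weights} gives $\ip u{Hu}\ge c\ip uz^2$ for all $u$. Moreover, $Q(-Jz)=-\ip z{Jz}\ge2$.

Let $u$ be the $Q$-orthogonal projection of $-Jz$ on $\operatorname{Im}D_t$. This subspace is $Q$-positive of maximal dimension, so its $Q$-orthogonal complement is $Q$-negative. Hence $Q(u)\ge2$. Also $\ip uz$ is the $Q$-inner product of $u$ and $-Jz$, which equals $Q(u)$. Therefore $\ip u{Hu}/Q(u)\ge2c$ for all large $t$.
\end{proof}

\step{The unstable manifold.} By symmetry, $F(x)=\mathcal Ax+\mathcal N(x)$, where $\mathcal A=-\beta J$ for some $\beta>0$. Here $\mathcal N(x)=O(|x|^2)$ and $D\mathcal N(x)=O(|x|)$. Since $F^+$ vanishes on $\mathcal X^-$, we also have $\mathcal N^+(x)=O(|x||x^+|)$. Note that $\|e^{t\mathcal A}\|=e^{\beta t}$ for $t\ge0$.

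Fix a small $\delta_0>0$. For $\xi\in\mathcal X^+$ with $|\xi|\le\delta_0$, the right side of
\[
x^\xi(t)=e^{\beta t}\xi+\int_{-\infty}^te^{(t-t')\mathcal A}\mathcal N(x^\xi(t'))\,dt',\qquad t\le0,
\]
is a contraction, with constant $O(\delta_0)$, on the ball of radius $2\delta_0$ for the norm $\sup_te^{-\beta t}|x(t)|$. Its fixed point is a trajectory with $x^\xi(t)=e^{\beta t}\xi+O(e^{2\beta t})$. The map $\Gamma(\xi)=x^\xi(0)$ differs from the inclusion by an $O(\delta_0)$-Lipschitz map, so Lemma~\ref{lem:generic} applies. Since $\Gamma(e^{\beta t}\xi)=x^\xi(t)$, being sorting depends only on the direction of $\xi$. Thus
\begin{equation}\label{eq:sphere}
x^\xi(0)\text{ is sorting for almost every $\xi$ on the sphere }|\xi|=\delta_0 .
\end{equation}

\section*{Appendix B. Proof of Theorem~\ref{thm:fast}}

Put $L=\ln n$ and $N=\lfloor nL^2/\sqrt d\rfloor$. We write $f\lesssim g$, or $f=\tilde O(g)$, if $|f|\le CL^{C'}g$, where $C'$ is absolute and $C$ depends only on $k,\theta,\bar p$. We take $C_0$ large enough that the negative powers of $d$ below dominate these factors. Until Section~B.4 we study the first $N$ steps of the Glauber chain, with colourings $\sigma_s$ and fields $h^s(v)$.

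For a sequence $v_1,\dots,v_S$ with $S\le N$, let $r_v$ be the number of visits to $v$. Fix a large constant $\Theta=\Theta(k,\theta)$. Call the sequence \emph{regular} if
\begin{equation}\label{eq:reg}
\sum_{r_v\ge1}\Theta^{r_v}\le\frac{L^3n}{\sqrt d},\qquad\sum_{r_v\ge2}\Theta^{r_v}\le\frac{L^5n}d,\qquad\max_vr_v\le\frac{2L}{\ln L}.
\end{equation}
The last bound gives $\Theta^{r_v}=n^{o(1)}$. Since $\Pr(r_v\ge j)\le(N/n)^j$, Markov's inequality shows that whp the whole sequence is regular, and hence so is every prefix.

Except with probability $n^{-\omega(1)}$, at every step each pair (label, initial colour) is carried by a $k^{-2}$ fraction of the unvisited vertices, up to an error of $O(L\sqrt n)$ vertices. The exceptional event contributes $n^{-\omega(1)}$ to the expectations below, and we disregard it.

Let $\hat\sigma_s$ be the colouring that records only first visits. It agrees with $\sigma_s$ at $v$ until the second visit to $v$, and ignores that visit and all later ones. Let $\hat Y$ be its count matrix. By~\eqref{eq:reg}, $|Y-\hat Y|\lesssim n/d$.

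\subsection*{B.1. Deleting a Vertex}
In this subsection, fix a regular sequence $v_1,\dots,v_S$. For $U\subseteq V$ with $|V\setminus U|\le L+2$, let $\E_U$ refer to the graph and the chain on $U$; steps at other vertices do nothing. For $c:\{0,\dots,S\}\to[k]$, put
\[
\ell_u^c=\prod_{s:\,v_s=u}\frac{w_{\sigma_s(u)}\big(h^{s-1}(u)+e_{c(s-1)}\big)}{w_{\sigma_s(u)}\big(h^{s-1}(u)\big)}\in[\theta^{-r_u},\theta^{r_u}],\qquad q_u^c=\frac{p\ell_u^c}{1-p+p\ell_u^c}.
\]
An extra neighbour with colour history $c$ would multiply the likelihood of the choices of $u$ by $\ell_u^c$. Note that $q_u^c\le Cp\theta^{r_u}$, that $q_u^c=p$ if $u$ is unvisited, and that
\begin{equation}\label{eq:q}
\sum_u|q_u^c-p\ell_u^c|\le Cp^2\sum_{r_u\ge1}\theta^{2r_u}\lesssim p\sqrt d .
\end{equation}

Fix $v\in U$. An outcome on $U$ consists of an outcome $\omega$ on $U\setminus v$ (labels, edges, and colour histories), the label $a$ of $v$, its history $c$, and its edges. There are $k^{r_v+1}$ possible histories. Multiplying the probabilities of all the steps gives, for any function $f$ of the outcome,
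\begin{equation}\label{eq:cavity}
\E_Uf=k^{-2}\,\E_{U\setminus v}\sum_{a,c}Z^{a,c}\,\E^{a,c}[fW_c],
\end{equation}
where
\[
Z^{a,c}=\prod_{u\in U\setminus v,\ \tau(u)\ne a}(1-p+p\ell_u^c),\qquad W_c=\prod_{s:\,v_s=v}w_{c(s)}(h^{s-1}(v)).
\]
Here $\ell_u^c$ is computed from $\omega$. Under $\E^{a,c}$, the vertex $v$ is joined to each $u$ with $\tau(u)\ne a$ independently with probability $q_u^c$. If $v$ is unvisited, then $W_c=1$, so this product law is the conditional law of its edges given everything else.

\step{Near ties are rare.} Let $\gap(h)$ be the difference between the two smallest coordinates of $h$. The vector $w(h)$ is within $C\theta^{-\gap(h)}$ of $e_i$, where $i$ is any minimising colour. Hence $|w(h+e_j)-w(h)|\le C\theta^{-\gap(h)}$. Under $\E^{a,c}$, the unvisited neighbours contribute to each coordinate of $h^s(v)$ an independent binomial with atoms $O(d^{-1/2})$. Thus
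\begin{equation}\label{eq:gap}
\E^{a,c}\,\theta^{-\gap(h^s(v))}\lesssim d^{-1/2}.
\end{equation}
If $r_u=1$, the mean of $|\ell_u^c-1|$ given the field $h$ at the visit is $\|w(h+e_j)-w(h)\|_1$ for the appropriate $j$. Apply~\eqref{eq:gap} to $u$ and to the prefix that precedes its visit. With~\eqref{eq:reg}, this gives
\begin{equation}\label{eq:ell}
\E_U|\ell_u^c-1|+\E_U|\ell_u^c-1|^2\lesssim d^{-1/2}\quad(r_u=1),\qquad\E_U\sum_u|\ell_u^c-1|\lesssim n/d .
\end{equation}
These bounds persist if $\ell_u^c$ is computed after erasing the edges of one other vertex. Indeed, this changes $w$ and $\theta^{-\gap}$ by bounded factors.

\step{Poisson fields.} A sum of independent Bernoulli$(q_u)$ variables is within $\max_uq_u$, in total variation, of the Poisson law with the same mean (Barbour and Hall, 1984). For us this error is at most $pn^{o(1)}$. For a function of independent Poisson counts, the derivative of its expectation in one of the means is the expected effect of raising that count by one.

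Let $\bar w(\mu)=\E\,w(h)$, where the $h_i$ are independent Poisson$(\mu_i)$. The $j$th derivative of the Poisson law in its mean $\mu$ has $\ell^1$ norm $O(\mu^{-j/2})$. So, when all $\mu_i$ are of order $d$,
\begin{equation}\label{eq:wbar}
D\bar w=O(d^{-1/2}),\qquad D^2\bar w=O(d^{-1}).
\end{equation}

\step{Dependence on the labels.} A \emph{contrast} is a function $\chi(v)=\one\{\tau(v)=a\}-\one\{\tau(v)=b\}$. For each $v$, let $I_v\in[-1,1]$ be a fixed function of the colour history of $v$. For a fixed $c':\{0,\dots,S\}\to[k]$, consider the following sums over $v\in U$:
\[
M=\sum_{r_v=1}\chi(v)I_v,\qquad R=\sum_{r_v\ge2}\chi(v)I_v,\qquad X=\sum_{r_v\ge1}\chi(v)(\ell_v^{c'}-1)I_v .
\]
Let $A_U$ be the maximum of $\big|\sum_{v\in U}\chi(v)\one\{\hat\sigma_s(v)=i\}\big|$ over all $s\le S$, colours $i$, and contrasts $\chi$.

\begin{lemma}\label{lem:cavity}
Suppose that $d\le n^{3/5}$ and $K\ge\sqrt n$. Uniformly over the choices above,
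\[
\E_V\big[(|R|+|X|)\one\{A_V\le K\}\big]\lesssim d^{-1/8}K .
\]
\end{lemma}

\begin{proof}
For $j\le L+1$ put $K_j=(j+1)K\lesssim K$. Let $m_j$ be the supremum of $\E_U[|M|\one\{A_U\le K_j\}]$ over all $U$ with $|V\setminus U|=j$ and all choices of $\chi$ and $(I_v)$. Let $y_j$ be the sum of the corresponding suprema for $R$ and $X$, where $c'$ also varies. Put $\Delta=\sqrt n\,d^{-1/8}$.

\step{Step 1: leaving one vertex out.} Let $\Sigma=\sum_v\chi(v)g_v$ be one of the three sums. Let $\Sigma^v$ and $A^v$ be the values of $\Sigma$ and $A$ on the outcome $\omega$ obtained by erasing $v$ and its edges. Then $|A_U-A^v|\le1$. Let $\phi(t)$ be $t/\Delta$ truncated to $[-1,1]$. Let $\psi$ equal one up to $K_j$, equal zero from $K_{j+1}$ on, and be linear in between. Since $|\Sigma|\one\{A_U\le K_j\}\le\Delta+\Sigma\phi(\Sigma)\psi(A_U)$,
\begin{equation}\label{eq:stein}
\E_U\big[|\Sigma|\one\{A_U\le K_j\}\big]\le\Delta+\frac1\Delta\sum_v\E_U\big[|g_v|(1+|\Sigma-\Sigma^v|)\big]+\sum_v\mathrm{bias}_v,
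\end{equation}
where $\mathrm{bias}_v=|\E_U[\chi(v)g_v\phi(\Sigma^v)\psi(A^v)]|$.

For $M$ and $R$, the first sum in~\eqref{eq:stein} is $\lesssim n/\sqrt d$. For $X$,
\[
|\Sigma-\Sigma^v|\le\theta^{r_v}+\sum_{u\sim v,\ r_u\ge1}\theta^{r_u},
\]
and the last sum has $L^2$ norm $\lesssim\sqrt d$ by~\eqref{eq:reg}. By Cauchy--Schwarz and~\eqref{eq:ell}, the vertices with $r_v=1$ contribute $\lesssim(n/\sqrt d)\,d^{-1/4}\sqrt d=\Delta^2$. The others contribute $\lesssim(n/d)\sqrt d$. In every case, the middle term of~\eqref{eq:stein} is $\lesssim\Delta$.

The factor $\phi(\Sigma^v)\psi(A^v)$ depends only on $\omega$. So~\eqref{eq:cavity} gives
\begin{equation}\label{eq:bias}
\mathrm{bias}_v\le\sum_c\E_{U\setminus v}\Big[\one\{A_{U\setminus v}\le K_{j+1}\}\,\big|Z^{a,c}\E^{a,c}[g_vW_c]-Z^{b,c}\E^{b,c}[g_vW_c]\big|\Big].
\end{equation}
For $M$ and $R$, we have $g_vW_c=I_v(c)W_c$. For $X$, we have $g_vW_c=I_v(c)(W_c'-W_c)$, where $W'_c$ is computed with an extra neighbour of history $c'$. In all cases $|g_vW_c|\le1$.

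\step{Step 2: removing the factors $Z$.} Under $\E_{U\setminus v}$, the product $Z^{a,c}$ is a martingale in the number of steps, starting at one. A visit to $u$ multiplies it by a factor of conditional mean one that lies within $Cp\theta^{r_u}$ of one. Hence
\[
\E(Z^{a,c})^2\le\exp\Big(Cp^2\sum_ur_u\theta^{2r_u}\Big)=1+\tilde O(d^{3/2}/n),
\]
and $\E|Z^{a,c}-1|\lesssim d^{3/4}/\sqrt n$. This bounds the cost, for each $c$, of replacing both factors $Z$ by one. For $X$ with $r_v=1$, the cost gains a factor $d^{-1/2}$ from~\eqref{eq:gap}.

\step{Step 3: comparing the two labels.} Partition $U\setminus v$ into $k^{r_v}$ cells according to the colours held at the visits to $v$. Then $g_vW_c$ is a function of the numbers of neighbours of $v$ in the cells. Replace these by independent Poisson variables, at a cost of $pn^{o(1)}$. Over all visited $v$, the total cost is $\sqrt d\,n^{o(1)}\le\Delta$.

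Now interpolate linearly between the means for $a$ and for $b$. The $k$ cells of constant colour have means of order $d$ throughout, so~\eqref{eq:gap} holds along the way. The derivative of the expectation in any mean is therefore $\lesssim r_vd^{-1/2}$. For $X$ with $r_v=1$, this derivative is a second derivative of $\bar w$, so it is $O(1/d)$.

In a given cell, the two means differ by $|\sum_{u\in\text{cell}}\chi(u)q_u^c|$. By~\eqref{eq:q}, this is at most
\[
p\Big|\sum_{u\in\text{cell}}\chi(u)\Big|+p\Big|\sum_{u\in\text{cell}}\chi(u)(\ell^c_u-1)\Big|+\tilde O(p\sqrt d).
\]
The second sum is of type $X$ on $U\setminus v$. If $r_v=1$, the cell is a colour class at a single time, so the first sum is bounded by $A_{U\setminus v}$ plus a sum of type $R$. In general, the first sum splits into sums of types $M$ and $R$ and a sum over unvisited vertices. The last of these has independent centred terms, so its mean absolute value is at most $\sqrt n$.

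\step{Step 4: the recursion.} The table collects these bounds. Factors exponential in $r_v$ are absorbed by~\eqref{eq:reg}.
\[
\begin{array}{l|cccc}
&\text{vertices}&\text{cost of Step 2}&\text{derivative}&\text{difference of means}\\\hline
M,\ r_v=1&n/\sqrt d&d^{3/4}/\sqrt n&d^{-1/2}&p(K+y_{j+1})\\
X,\ r_v=1&n/\sqrt d&d^{1/4}/\sqrt n&d^{-1}&p(K+y_{j+1})\\
R\text{ or }X,\ r_v\ge2&n/d&d^{3/4}/\sqrt n&d^{-1/2}&p(K+m_{j+1}+y_{j+1})
\end{array}
\]
Substituting in~\eqref{eq:stein},
\[
m_j\lesssim d^{1/4}K+y_{j+1},\qquad y_j\lesssim d^{-1/8}K+d^{-1/2}(m_{j+1}+y_{j+1}).
\]
Thus $z_j=y_j+d^{-3/8}m_j$ satisfies $z_j\lesssim d^{-1/8}(K+z_{j+1})$. The coefficient of $z_{j+1}$ is at most $e^{-3}$ if $C_0$ is large, and trivially $z_j\le n^2$. Iterating $\lceil L\rceil$ times gives $z_0\lesssim d^{-1/8}K$.
\end{proof}

\subsection*{B.2. Following the Flow}
The sequence of visits is now random again. Let $x(t)$ be the matrix $-pJ\hat Y/\varsigma$ at step $\lfloor t/\gamma\rfloor$, with its rows centred. It is defined up to time $\gamma N$, which is of order $L^2$. Put
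\[
\eta(t)=x(t)-x(0)-\int_0^tF(x(t'))\,dt' .
\]

\begin{proposition}\label{prop:track}
Whp, for all $t\le\gamma N$,
\[
|\eta(t)|\le L^{-3}\qquad\text{and}\qquad|\eta^+(t)|\le L^{-3}\max\Big(\sqrt p,\ \sup_{t'<t}|x^+(t')|\Big).
\]
\end{proposition}

\begin{proof}
Use the filtration generated by the labels, the visits, and the colourings. Stop if the sequence ceases to be regular. The martingale part of $\eta$ has increments $O(\gamma)$. By Doob's inequality, its expected maximum is $O(\gamma\sqrt N)\lesssim\sqrt p\,d^{-1/4}$. Rounding the time costs $O(\gamma)$, which is smaller.

Fix a step $s$. For an unvisited $v$ with label $a$ and colour $j$, let $\pi_v=\E^{a,j}w(h^s(v))$, where $j$ also denotes the constant history. By~\eqref{eq:cavity}, the drift of the row $\hat Y_a$ is the conditional expectation of
\begin{equation}\label{eq:drift}
\frac1n\sum_{v\in V_a\text{ unvisited}}(\pi_v-e_{\sigma_0(v)}).
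\end{equation}
We compare this with $\frac1k(P(x_a)-\frac1k)$, which would give $x$ the drift $\gamma F(x)$.

\step{Absolute error.} Put $\nu^a=p(J\hat Y)_a$. Under $\E^{a,j}$, the coordinates of $h^s(v)$ are independent sums of independent Bernoulli variables. Their variances are $\varsigma^2(1+\tilde O(d^{-1/2}))$. By~\eqref{eq:ell}, their means differ from $\nu^a$ by $\tilde O(1)$ in expectation. The event that a given coordinate is the smallest is monotone in each coordinate, so we may apply the Berry--Esseen theorem to one coordinate at a time. With~\eqref{eq:gap}, this gives $\E|\pi_v-P(x_a)|\lesssim d^{-1/2}$.

The error in~\eqref{eq:drift} is thus $\lesssim d^{-1/2}$ in expectation. Since $\gamma N\lesssim1$,
\[
\E\sup_t|\eta(t)|\lesssim d^{-1/2}+\sqrt p\,d^{-1/4}.
\]
This proves the first claim. It also proves the second if $d\ge n^{3/5}$, since then $d^{-1/2}\le\sqrt p\,d^{-1/6}$.

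\step{Relative error.} Let $d\le n^{3/5}$ and $\kappa\ge\sqrt p$. Stop also when $|x^+|$ first exceeds $\kappa$. Before then, $A_V\le K:=CL\kappa/\gamma$; the factor $L$ allows for the differences between the sizes $|V_a|$. Define
\[
\mu_i^{a,j}=p\sum_{u\notin V_a}\ell_u^j\,\one\{\sigma_s(u)=i\},
\]
with $\ell_u^j$ computed in the whole graph. Erasing $v$ changes $\ell_u^j$ only at visited neighbours of $v$, which changes $\mu^{a,j}$ by $\tilde O(p\sqrt d)$ in expectation. By~\eqref{eq:q}, \eqref{eq:wbar}, and the Poisson approximation, replacing $\pi_v$ with $\bar w(\mu^{a,j})$ costs $pn^{o(1)}$ in expectation.

Let $n_s$ be the number of unvisited vertices. Up to an expected error $\tilde O(n^{-1/2})+pn^{o(1)}$, the difference between rows $a$ and $b$ of~\eqref{eq:drift} is therefore
\[
\frac{n_s}{k^2n}\sum_j\big(\bar w(\mu^{a,j})-\bar w(\mu^{b,j})\big),\qquad\frac{n_s}n=1-\tilde O(d^{-1/2}).
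\]
Over $N$ steps, those errors sum to $\lesssim\sqrt n\,d^{-1/8}$.

All the coordinates of $\mu^{a,j}$ and $\nu^a$ are $d(k-1)/k^2+\tilde O(\sqrt d)$. In such a box, Berry--Esseen gives $\bar w(\mu)=P(-\mu/\varsigma)+\tilde O(d^{-1/2})$; here we use $p\le d^{-1/2}$. Both functions have second derivatives $O(1/d)$. Difference quotients with increment $d^{1/4}$ show that their first derivatives agree up to $\tilde O(d^{-3/4})$.

Each coordinate of $(\mu^{a,j}-\mu^{b,j})-(\nu^a-\nu^b)$ has the form $p(R+X)$. Also $|\nu^a-\nu^b|\le CpK$. Integrating the derivatives along the vector $\nu^a-\nu^b$, we obtain
\[
\big|\bar w(\mu^{a,j})-\bar w(\mu^{b,j})-P(x_a)+P(x_b)\big|\lesssim\frac p{\sqrt d}\sum(|R|+|X|)+pK\Big(d^{-3/4}+\frac{|\mu^{b,j}-\nu^b|}d\Big),
\]
where the sum is over the $k$ coordinates. By Lemma~\ref{lem:cavity} and~\eqref{eq:ell}, the right side has expectation $\lesssim pKd^{-5/8}$ on the event that we have not stopped. The factor $n_s/n$ adds $\tilde O(pK/d)$. Over $N$ steps, the total is $\lesssim d^{-1/8}K$.

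Multiplying by $\gamma$, the stopped process satisfies $\E\sup|\eta^+|\lesssim d^{-1/8}\kappa$. Since $|x|=O(\sqrt d)$ always, it remains to apply Markov's inequality to the $O(L)$ relevant values $\kappa=2^j\sqrt p$.
\end{proof}

\subsection*{B.3. Breaking the Symmetry}

\begin{proposition}\label{prop:cone}
For every fixed $B$, whp $x(t)\in\mathcal K_B$ for some $t\le\gamma N$.
\end{proposition}

\begin{proof}
Passing to a subsequence, assume that $p\to p_0$. By the central limit theorem, $x(0)/\sqrt p$ converges in law to a nondegenerate Gaussian $\xi\in\mathcal X$ with $\xi^+$ isotropic. By Skorokhod's representation, it suffices to treat, for almost every $\xi$, a deterministic sequence of paths that satisfies the bounds of Proposition~\ref{prop:track} and has $x(0)/\sqrt p\to\xi$.

We show that at some time $O(L)$ the paths converge to a sorting point. Gronwall's inequality on a further bounded interval then finishes the proof, since $\mathcal K_B$ is open.

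If $p_0>0$, take time zero. Almost every point is sorting, by Fubini's theorem and Lemma~\ref{lem:generic} applied to translations. So let $p\to0$ and $\xi^+\ne0$. For $t\ge t_0$,
\begin{equation}\label{eq:voc}
x(t)=e^{(t-t_0)\mathcal A}\big(x(t_0)-\eta(t_0)\big)+\eta(t)+\int_{t_0}^te^{(t-t')\mathcal A}\big(\mathcal N(x)+\mathcal A\eta\big)\,dt' .
\end{equation}

Put $\epsilon=\max(\sqrt p,L^{-2})$, and define $t_1=O(L)$ by $\sqrt p\,e^{\beta t_1}=\epsilon$. We claim that
\begin{equation}\label{eq:t1}
x^+(t_1)=\epsilon(\xi^++o(1)),\qquad x^-(t_1)=O(\epsilon).
\end{equation}
This is clear if $t_1=0$. Otherwise $\epsilon=L^{-2}$. For $t\le t_1$, and as long as $|x^+|\le2|\xi|\sqrt p\,e^{\beta t}$ and $|x^-|\le2|\xi|\epsilon$, equation~\eqref{eq:voc} and the bound $\mathcal N^+=O(|x||x^+|)$ give
\[
|e^{-\beta t}x^+(t)-x^+(0)|=O\big(\sqrt p\,L(\epsilon+L^{-3})\big)=o(\sqrt p),\qquad|x^-(t)|\le|x^-(0)|+o(\epsilon).
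\]
So the two assumed bounds persist up to $t_1$, and~\eqref{eq:t1} follows.

Now let $\xi'=\delta_0\xi^+/|\xi^+|$, and define $t_2\to\infty$ by $\epsilon|\xi^+|e^{\beta t_2}=\delta_0$. Shift time so that $t_1$ becomes $-t_2$, and put $D(t)=e^{-\beta t}|x(t)-x^{\xi'}(t)|$ on $[-t_2,0]$. By~\eqref{eq:voc}, \eqref{eq:t1}, and $L^{-3}=o(\epsilon)$,
\[
D(t)\le o(1)+C_1e^{-\beta(t+t_2)}+C\int_{-t_2}^te^{\beta t'}(1+D(t'))D(t')\,dt' .
\]
As long as $D\le C_1+1$, Gronwall's inequality gives $D(t)\le C_1e^{-\beta(t+t_2)}+o(1)$. This bound therefore holds throughout, and at shifted time zero the paths converge to $x^{\xi'}(0)$. That point is almost surely sorting by~\eqref{eq:sphere}.
\end{proof}

\subsection*{B.4. Completing the Colouring}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By~\eqref{eq:idle}, the expected number of idle steps among the first $n\ln d$ is $O(n)$. Markov's inequality gives the lower bound on $T$.

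For the upper bound, fix a large $B$. By~\eqref{eq:idle}, whp the lazy and Glauber chains agree for $(B+1)n$ steps. Whp, $|V_a|=(1+o(1))n/k$, and every vertex has $(1+o(1))d/k$ neighbours with each label other than its own.

If edges are independent with probabilities at most $d/n$, and $d\ge\ln n$, then whp the adjacency matrix is within $C\sqrt d$ of its mean in operator norm (Lei and Rinaldo, 2015, Theorem~5.2). We apply this given $\tau$. For every $S\subseteq V$ and $t>0$, it yields
\begin{equation}\label{eq:spec}
\#\big\{v:\big|\deg_S(v)-p|S\setminus V_{\tau(v)}|\big|\ge t\big\}\le Cd|S|/t^2,
\end{equation}
where $\deg_S(v)$ counts the neighbours of $v$ in $S$.

\step{Step 1: most vertices become correct.} Use Proposition~\ref{prop:cone} with $B+1$, and recall that $|Y-\hat Y|\lesssim n/d$. After renaming colours, whp at some step up to $N$ all the \emph{margins} $(JY)_{a,i}-(JY)_{a,a}$, $i\ne a$, exceed $m_0=B\varsigma/p$. Here $c\sqrt n\le m_0=o(n)$. Call $v$ \emph{wrong} if $\sigma(v)\ne\tau(v)$, and let $W$ count the wrong vertices.

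Suppose that all margins exceed $m_0/2$. By~\eqref{eq:spec}, all but $Cn/B^2$ vertices have $h_i(v)-h_{\tau(v)}(v)\ge B\varsigma/4$ for every $i\ne\tau(v)$. A Glauber step then assigns a wrong colour with probability at most $\rho=C/B^2+o(1)$. A margin of value $m\le n/(2k)$ therefore has drift at least
\[
1/k-2\rho-m/n-o(1)\ge1/(4k).
\]
Its increments are at most two. By Azuma's inequality and a union bound, whp no margin falls to $m_0/2$ in the next $Bn$ steps. Meanwhile, $W$ has drift at most $\rho-W/n$. After these steps, $W\le n/B$ except with probability $O(1/B)+o(1)$.

\step{Step 2: the remaining vertices become correct.} We now count the recolourings of the algorithm. Suppose that $0<W\le n/(20k)$. By~\eqref{eq:spec}, at most $CW/d$ vertices have $d/(10k)$ or more wrong neighbours. Any other vertex has $h_{\tau(v)}(v)\le d/(10k)$, and $h_i(v)\ge d/(2k)$ for $i\ne\tau(v)$. It is therefore bad if it is wrong, and recolouring makes it correct with probability at least $1-n^{-10}$.

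Every conflict involves a wrong vertex, so at most $\min(n,dW)$ vertices are bad. The drift of $W$ is thus at most
\[
-(1-C/d)\max(W/n,\,1/d).
\]
In particular, $W$ is a supermartingale, and it exceeds $n/(20k)$ with probability $O(1/B)$. Discard the paths that do. After $n\ln d$ recolourings, the first term in the maximum gives $\E W\le2n/d$. The second term then bounds the expected number of further recolourings by $4n$.

Hence, except with probability $O(1/B)+o(1)$, the algorithm stops with $W=0$ and $T\le n\ln d+\omega_nn$. Since $B$ is arbitrary, the theorem follows.
\end{proof}

\section*{Appendix C. Proof of Theorem~\ref{thm:slow}}

Here $d=\alpha k$. The symbol $o(\cdot)$ refers to $k\to\infty$, with $n$ large in terms of $k$, uniformly over the colourings considered. The constants $C,c>0$ and the implied constants depend only on $\alpha$ and $\theta$, unless indicated otherwise.

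\subsection*{C.1. Preliminaries}
For every fixed $A'$, whp the graph has the following properties.
\begin{enumerate}
\item[(G1)] We have $\sum_ve^{\deg v}\le C(k)n$. The \emph{heavy} vertices, those of degree above $2d$, have total degree $o(n/k)$.
\item[(G2)] Let $S_1,\dots,S_4$ be disjoint sets of size at most $A'/p$. For a uniform $v$, the vector $(\deg_{S_j}(v))_j$ is within $o(1)$, in total variation, of independent Poisson variables with means $p|S_j|$.
\item[(G3)] For all $S,S'\subseteq V$, we have $\sum_{v\in S'}\deg_S(v)\le p|S||S'|+o(dn)$.
\end{enumerate}
Property (G1) follows from Chebyshev's inequality and the Poisson tail. Property (G3) follows from a Chernoff bound and a union bound over $4^n$ pairs.

For (G2), fix the labels, with all $|V_a|\le2n/k$, and fix the sets, with union $S$. The vectors of the vertices outside $S$ are independent. The law for $v$ is within $4p+p|S\cap V_{\tau(v)}|$ of the target, and this averages to $O(A'/k)$. By tightness, it suffices to control finitely many frequencies. By Hoeffding's inequality, a deviation of $\delta$ in one of them has probability at most $2e^{-\delta^2n}$. There are only $e^{o(n)}$ choices of the sets.

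Call the other vertices \emph{light}. By Jensen's inequality, a light vertex has $\sum_j\theta^{-h_j}\ge k\theta^{-2\alpha}$. Hence
\begin{equation}\label{eq:w}
w_i\ge\theta^{-h_i}/k\ \text{ for every vertex},\qquad w_i\le C\theta^{-h_i}/k\ \text{ for light vertices}.
\end{equation}

Let $\cC_i$ be the class of colour $i$, let $\cB$ be the set of bad vertices, and let $\cB_i=\cB\cap\cC_i$. Put $\alpha_i=p|\cC_i|$ and $\lambda_i=\alpha_i/\theta$. The $\alpha_i$ have average $\alpha$. Let $j(u)=h_{\sigma(u)}(u)$, and define
\[
I_i=\sum_{u\in\cC_i}\frac1{j(u)+1},\qquad\Lambda_i=|\cC_i|-I_i,\qquad\text{so that }|\cB_i|/2\le\Lambda_i\le|\cB_i| .
\]
Write $\cL f$ for $n$ times the drift of $f$ in one step of the lazy chain.

\step{The effect of a recolouring.} Split a recolouring into a removal and an insertion. Consider a bad $u\in\cC_i$ with $j$ conflicts. Its term in $\Lambda_i$ falls by $j/(j+1)$ when $u$ is removed, and by $1/(j(j+1))$ when any one of its $j$ conflicting neighbours is removed. These amounts sum to one. So removals contribute exactly $-|\cB_i|$ to $\cL\Lambda_i$, and zero to $\cL I_i$.

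Inserting $v$ in $\cC_i$ raises $\Lambda_i$ by at most $m(h_i(v))\le h_i(v)$. If $v$ comes from another class, the insertion changes $I_i$ by
\[
g_i(v)=\frac1{h_i(v)+1}-\sum_{u\in\cC_i,\,u\sim v}y(u),\qquad y(u)=\frac1{(j(u)+1)(j(u)+2)} .
\]
If $\alpha_i\le A'$, the vertices of $\cC_i$ itself contribute $o(n/k)$, by~\eqref{eq:w} and (G1). Thus
\begin{equation}\label{eq:L}
\cL\Lambda_i\le-|\cB_i|+\sum_{v\in\cB}w_i\,m(h_i),\qquad\cL I_i=\sum_{v\in\cB}w_i\,g_i+o(n/k)\quad(\alpha_i\le A').
\end{equation}

\step{Averaging over colours.} Suppose that $\alpha_i\le A'$. Weighting the Poisson$(\alpha_i)$ law by $\theta^{-h}$ gives $z_i=e^{\lambda_i-\alpha_i}$ times the Poisson$(\lambda_i)$ law. Write the sum in $g_i(v)$ as $\int_0^{1/2}\deg_{\{u\in\cC_i:\,y(u)>t\}}(v)\,dt$. By (G2), the bounded functions $\theta^{-h_i}$, $\theta^{-h_i}m(h_i)$, and $\theta^{-h_i}g_i$ of a uniform vertex have means $z_i$, $z_i\bar m(\lambda_i)$, and $z_i\bar g_i$, up to $o(1)$, where
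\[
\bar g_i=\frac{1-e^{-\lambda_i}}{\lambda_i}-\frac p\theta\sum_{u\in\cC_i}y(u).
\]
Again by (G2), the functions of different colours have covariance $o(1)$. Chebyshev's inequality gives the following.
\begin{enumerate}
\item[(G4)] Let $f_i$ be one of these functions, with mean $\bar f_i$, and let the coefficients $c_i$ be bounded. For all but $o(n)$ vertices, $\frac1k\sum_{i:\alpha_i\le A'}c_i(f_i(v)-\bar f_i)=o(1)$.
\end{enumerate}

\subsection*{C.2. Below the Threshold}
\begin{proof}[Proof of Theorem~\ref{thm:slow}(i)]
Let $A'\ge2\alpha$, and let $\sum'$ range over the colours with $\alpha_i\le A'$. There are at most $\alpha k/A'$ other colours. By~\eqref{eq:w} and (G4), all but $o(n)$ vertices satisfy
\[
\sum_iw_i\,m(h_i)\le\frac{\sum'z_i\bar m(\lambda_i)}{\sum'z_i}+\frac C{A'}+o(1)\le\bar m(\alpha/\theta)+\frac C{A'}+o(1).
\]
The second inequality holds because $z_i$ decreases with $\lambda_i$, while $\bar m$ is increasing and concave. The exceptional vertices contribute $o(n)$ in total, by~\eqref{eq:w} and (G1).

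Since $\bar m(\alpha/\theta)<1$, a large $A'$ gives $\cL\sum_i\Lambda_i\le-c|\cB|+o(n)$. While $|\cB|\ge\varepsilon n$, each recolouring therefore lowers $\sum_i\Lambda_i\in[0,n]$ by at least $c/2$ in expectation. The increments are $O(\ln n)$ by (G1). By Azuma's inequality, whp this phase ends within $4n/c$ recolourings.
\end{proof}

\subsection*{C.3. Above the Threshold}
Fix $\alpha_0\in(\theta\lambda_*,\alpha)$, and put $\varepsilon=(\alpha-\alpha_0)/(2\alpha)$.

\begin{lemma}\label{lem:g}
If $pI_i\ge\alpha_0$ and $\alpha_i\le A'$, then $\bar g_i\le-c(A')<0$.
\end{lemma}

\begin{proof}
Put $\iota=pI_i/\theta$ and $\lambda=\lambda_i$, so that $\lambda\ge\iota\ge\alpha_0/\theta>\lambda_*$. With $t=1/(j(u)+1)$, we have $y(u)=t^2/(1+t)$. This function is convex, and it is at least $2t/3-1/6$ outside $(1/2,1)$. Hence
\[
\frac p\theta\sum_{u\in\cC_i}y(u)\ge\max\Big(\frac{2\iota}3-\frac\lambda6,\ \frac{\iota^2}{\lambda+\iota}\Big).
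\]
Both expressions increase strictly with $\iota$. By compactness, it suffices to show that at $\iota=\lambda_*$ the maximum is at least $(1-e^{-\lambda})/\lambda$.

On $[\lambda_*,2]$, use the first expression. The target is convex in $\lambda$, equality holds at $\lambda_*$, and at $\lambda=2$ the two values are $0.450\ldots$ and $0.432\ldots$. For $\lambda\ge2$, we need $(1-e^{-\lambda})(1+\lambda_*/\lambda)\le\lambda_*^2=1.38\ldots$. The left side equals $1.37\ldots$ at $\lambda=2$. It decreases afterwards, because $\lambda^2+\lambda<e^\lambda-1$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(ii)]
Let $U_i$ count the good vertices with exactly two neighbours in $\cC_i$. Define
\[
\Xi=\frac1k\sum_i(pI_i-\alpha_0)_+^2,\qquad\Omega_i=pI_i+\eta_1\,p\Lambda_i+\eta_2\,U_i/n .
\]
We choose $C_1$ large, then $A$ large, then $\delta$ small, and finally $k$ large. The weights $\eta_1,\eta_2\in(0,1]$ are specified in Step~3. Call a colouring \emph{safe} if
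\[
p\Lambda_i\le C_1+1\quad\text{and}\quad\Omega_i\le A+1\quad\text{for all }i,\qquad\Xi\le2\delta .
\]
In a safe colouring, every $\alpha_i\le A':=A+C_1+2$. The number of good vertices is at most $\sum_iI_i\le(\alpha_0+\sqrt{2\delta})n/\alpha$, so $|\cB|\ge\varepsilon n$.

Initially, the number of conflicts at a vertex is asymptotically Poisson with mean $\alpha(k-1)/k$. So whp $\alpha_i\le\alpha+1$ and $pI_i\le1+o(1)<\alpha_0$ for all $i$. Thus initially $p\Lambda_i<C_1$, $\Xi=0$, and $\Omega_i<A$. We show that, in a safe colouring, these three quantities have negative drift once they reach $C_1$, $\delta$, and $A$, respectively.

\step{Step 1: the drift of $\Lambda_i$.} By~\eqref{eq:w} and~\eqref{eq:L}, $\cL(p\Lambda_i)\le-p\Lambda_i+C$. This is at most $-1$ when $p\Lambda_i\ge C_1$.

\step{Step 2: the drift of $\Xi$.} Let $c_i=(pI_i-\alpha_0)_+$. By (G1), the second-order terms in $\cL\Xi$ are at most $C(k)/n$. So~\eqref{eq:L} and (G4) give
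\[
\cL\Xi=2\alpha\,\frac{|\cB|}n\cdot\frac{\sum_ic_iz_i\bar g_i}{\sum_iz_i}+o(1).
\]
We have $z_i\in[e^{-A'},1]$ and $\frac1k\sum_ic_i\ge\Xi/A'$. By Lemma~\ref{lem:g}, $\cL\Xi\le-c(A')\delta+o(1)$ when $\Xi\ge\delta$.

\step{Step 3: the drift of $\Omega_i$.} Suppose that $\Omega_i\ge A$. Then $\alpha_i=A+O(1)$ and $b:=p|\cB_i|=O(1)$. In this step, the constants do not depend on $A$ or $\delta$. Put $\rho=A^2e^{-A}$ and $S=\{v:h_i(v)=2\}$. By (G2), $|S|\ge c\rho n$.

We always have $g_i(v)\le1$, and $g_i(v)\le0$ if $v$ has a good neighbour in $\cC_i$. If $v\in S$ and both of its neighbours in $\cC_i$ are good, then $g_i(v)=-2/3$. By (G2), at most $Ce^{-A}n$ vertices have no good neighbour in $\cC_i$, and at most $CAe^{-A}n$ vertices of $S$ have a bad one. Moreover, the average of $\theta^{-h_i}h_i$ is $z_i\lambda_i+o(1)\le C/A$. Therefore~\eqref{eq:w} and~\eqref{eq:L} give
\begin{equation}\label{eq:IL}
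\cL(pI_i)\le-c_1\frac{|S\cap\cB|}n+\frac{C\rho}A,\qquad\cL(p\Lambda_i)\le-b+\frac CA .
\end{equation}

The first bound is useful only if many vertices of $S$ are bad. The term $U_i$ covers the other case. We claim that all but $C\delta n+o(n)$ good vertices $v$ turn bad at a rate of at least some constant $c_2>0$:
\begin{equation}\label{eq:rate}
\sum_{u\in\cB,\,u\sim v}w_{\sigma(v)}(h(u))\ge c_2 .
\end{equation}

Since $\Xi\le2\delta$, the classes with $pI_l>\alpha_0+1$ hold at most $C\delta n$ vertices. Any other class has $\alpha_l\le C$. Choose a constant $M$ with $\Pr(\mathrm{Poisson}(\alpha_l)<M)\ge1-\varepsilon/8$ for all of these classes. Let $E_l$ be the set of $v\in\cC_l$ having fewer than $(1-\varepsilon/4)d$ neighbours $u$ with $h_l(u)\le M$. Applying (G2) to $E_l$ and $\cC_l\setminus E_l$,
\[
(1-\varepsilon/4)d|E_l|\ge\sum_u\deg_{E_l}(u)\one\{h_l(u)\le M\}\ge(1-\varepsilon/8)d|E_l|-o(n).
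\]
So $|E_l|=o(n/k)$. By (G3), all but $o(n)$ vertices have at most $(1-\varepsilon/2)d$ good neighbours. Each remaining $v\in\cC_l\setminus E_l$ has at least $\varepsilon d/4$ bad neighbours $u$ with $h_l(u)\le M$. By~\eqref{eq:w}, this proves~\eqref{eq:rate} with $c_2=\varepsilon\alpha\theta^{-M}/4$.

There are three ways for $U_i$ to increase.
\begin{enumerate}
\item A bad vertex of $S$ turns good. This requires recolouring that vertex or its only conflicting neighbour, so the total rate is at most $2|S\cap\cB|$.
\item A vertex with $h_i=3$ loses a neighbour in $\cB_i$. By (G2), the total rate is at most $\sum_{v:h_i(v)=3}\deg_{\cB_i}(v)\le Cb\rho n+o(n)$.
\item A vertex with $h_i=1$ gains a neighbour in $\cC_i$. There are at most $CAe^{-A}n$ such vertices. By~\eqref{eq:w} and (G1), the total rate is at most $C\rho n/A+o(n)$.
\end{enumerate}
Together with~\eqref{eq:rate}, these give
\begin{equation}\label{eq:U}
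\cL(U_i/n)\le(2+c_2)\frac{|S\cap\cB|}n-c_2\frac{|S|}n+C_2\Big(b\rho+\frac\rho A+\delta\Big)+o(1).
\end{equation}
Take $\eta_2=\min(1,c_1/(2+c_2))$ and $\eta_1=C_2\rho$, which is at most one for large $A$. In the weighted sum of~\eqref{eq:IL} and~\eqref{eq:U}, the terms $|S\cap\cB|$ and $b$ then have nonpositive coefficients. Hence
\[
\cL\Omega_i\le-c\rho+C(\rho/A+\delta)+o(1)\le-c\rho/2 .
\]

\step{Step 4: the exit time.} Now fix $k$. Let $f$ be one of the $2k+1$ quantities above. A step from a safe colouring changes $nf$ by at most $C(k)(1+\deg v_s)$. When $f$ is also at or above its lower level ($C_1$, $\delta$, or $A$), the drift of $nf$ is at most a negative constant. By (G1), $\deg v_s$ has a bounded exponential moment. So, for a small $t>0$ independent of $n$, the process $e^{tnf}$ is a supermartingale during each excursion above that level, as long as the colouring is safe.

An excursion starts within $C(k)\ln n/n$ of the lower level. It therefore passes the upper level with probability at most $e^{-c'n}$, where $c'=c'(k)>0$. By a union bound, whp the colouring stays safe for $e^{c'n/2}$ steps of the lazy chain. At each of these steps at least $\varepsilon n$ vertices are bad, so whp the steps include at least $e^{c'n/3}$ recolourings.
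\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Achlioptas, D., and M. Molloy (1997): ``The analysis of a list-coloring algorithm on a random graph,'' \emph{Proc.\ FOCS}.

Ackermann, H., P. Goldberg, V. Mirrokni, H. R\"oglin, and B. V\"ocking (2011): ``Uncoordinated two-sided matching markets,'' \emph{SIAM J. Comput.}, 40.

Alon, N., and N. Kahale (1997): ``A spectral technique for coloring random 3-colorable graphs,'' \emph{SIAM J. Comput.}, 26.

Angelini, M. C., and F. Ricci-Tersenghi (2022): ``Limits and performances of algorithms based on simulated annealing in solving sparse hard inference problems,'' arXiv:2206.04760.

Avrachenkov, K., and D. Goldsztajn (2025): ``Semi-supervised community detection using Glauber dynamics for an Ising model,'' arXiv:2506.09223.

Barbour, A., and P. Hall (1984): ``On the rate of Poisson convergence,'' \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}, 95.

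Caro, Y. (1979): ``New results on the independence number,'' technical report, Tel Aviv University.

Chatterjee, S. (2007): ``Stein's method for concentration inequalities,'' \emph{Probab.\ Theory Related Fields}, 138.

Coja-Oghlan, A., A. Haqshenas, and S. Hetterich (2017): ``Walksat stalls well below satisfiability,'' \emph{SIAM J. Discrete Math.}, 31.

Dubhashi, D., and D. Ranjan (1998): ``Balls and bins: A study in negative dependence,'' \emph{Random Structures Algorithms}, 13.

Gabrov\v sek, B., and J. \v Zerovnik (2023): ``A fresh look to a randomized massively parallel graph coloring algorithm,'' arXiv:2309.11961.

Hajek, B. (1982): ``Hitting-time and occupation-time bounds implied by drift analysis with applications,'' \emph{Adv.\ Appl.\ Probab.}, 14.

Jerrum, M., and G. Sorkin (1998): ``The Metropolis algorithm for graph bisection,'' \emph{Discrete Appl.\ Math.}, 82.

Kanoria, Y., and A. Montanari (2011): ``Majority dynamics on trees and the dynamic cavity method,'' \emph{Ann.\ Appl.\ Probab.}, 21.

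Kleinberg, R., G. Piliouras, and \'E. Tardos (2009): ``Multiplicative updates outperform generic no-regret learning in congestion games,'' \emph{Proc.\ STOC}.

Lei, J., and A. Rinaldo (2015): ``Consistency of spectral clustering in stochastic block models,'' \emph{Ann.\ Statist.}, 43.

Lewowicz, J. (1980): ``Lyapunov functions and topological stability,'' \emph{J. Differential Equations}, 38.

Liu, K., S. Mohanty, P. Raghavendra, A. Rajaraman, and D. X. Wu (2024): ``Locally stationary distributions: A framework for analyzing slow-mixing Markov chains,'' arXiv:2405.20849.

Losert, V., and E. Akin (1983): ``Dynamics of games and genes: Discrete versus continuous time,'' \emph{J. Math.\ Biol.}, 17.

Petford, A. D., and D. J. A. Welsh (1989): ``A randomised 3-colouring algorithm,'' \emph{Discrete Math.}, 74, 253--261.

Rudov, K. (2024): ``Fragile stable matchings,'' arXiv:2403.12183.

Turner, J. (1988): ``Almost all $k$-colorable graphs are easy to color,'' \emph{J. Algorithms}, 9.

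Wei, V. K. (1981): ``A lower bound on the stability number of a simple graph,'' technical memorandum, Bell Laboratories.

\v Zerovnik, J. (1994): ``A randomized algorithm for $k$-colorability,'' \emph{Discrete Math.}, 131.\par}

\end{document}
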